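\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ph}{\mathbb{P}_{\rm h}}
\newcommand{\Deltah}{\Delta_{\rm h}}
\newcommand{\nablah}{\nabla_{\rm h}}
\newcommand{\vh}{v_{\rm h}}
\newcommand{\xh}{x_{\rm h}}
\newcommand{\xih}{\xi_{\rm h}}
\newcommand{\etah}{\eta_{\rm h}}
\newcommand{\zetah}{\zeta_{\rm h}}
\newcommand{\alphah}{\alpha_{\rm h}}
\newcommand{\lin}{{\rm lin}}
\newcommand{\n}[1]{\left\|#1\right\|}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}

\begin{document}
\title[Decay of $3$D anisotropic Boussinesq flow]
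{A short proof of the $L^p$ decay estimates\\
for the $3$D stratified Boussinesq equations\\
with horizontal dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $L^1$-$L^p$ decay theorem of Fujii and Li for the
$3$D stably stratified Boussinesq equations with horizontal viscosity and
diffusivity. The nonlinear argument rests on a pointwise bound for the Fourier
transform of the solution. It bootstraps a single norm, which involves neither
$p$ nor the dispersion, and it uses no Besov spaces or paraproducts. Under the
same hypotheses, the proof also removes the $\varepsilon$-loss for the vertical
velocity and gives the linear decay rates for the nonlinear flow whenever
$2\le p<6$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
We study a Boussinesq fluid in $\R^3$ whose viscosity and thermal diffusivity
act only horizontally. With both coefficients equal to one, its velocity $v$,
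temperature $\Theta$, and pressure $\Pi$ obey
\[
 \partial_tv-\Deltah v+(v\cdot\nabla)v+\nabla\Pi=\Theta e_3,\qquad
 \partial_t\Theta-\Deltah\Theta+v\cdot\nabla\Theta=0,\qquad
 \nabla\cdot v=0,
\]
where $\Deltah=\partial_1^2+\partial_2^2$ and $e_3=(0,0,1)$. The state
$(v,\Theta,\Pi)=(0,x_3,x_3^2/2)$ is a stably stratified equilibrium. In terms of
$\theta=\Theta-x_3$ and $P=\Pi-x_3^2/2$, the Cauchy problem becomes
\begin{equation}\label{eq:B}
 \begin{cases}
  \partial_tv-\Deltah v-\theta e_3+(v\cdot\nabla)v+\nabla P=0,\\
  \partial_t\theta-\Deltah\theta+v_3+v\cdot\nabla\theta=0,\\
  \nabla\cdot v=0,\qquad (v,\theta)|_{t=0}=(v_0,\theta_0).
 \end{cases}
\end{equation}
Our purpose is to give a simple proof of the $L^p$ decay estimates for small
solutions of \eqref{eq:B} that were found by Fujii and Li \cite{FL}.

We begin with the earlier results. For the Navier--Stokes equations with
horizontal viscosity, the well-posedness theory goes back to Chemin, Desjardins,
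Gallagher, and Grenier \cite{CDGG}. Ji, Wu, and Yang \cite{JWY} obtained $L^2$
decay rates of two-dimensional type. Xu and Zhang \cite{XZ} and Fujii \cite{F}
then showed that incompressibility forces $v_3$ to decay faster than the other
components.

For \eqref{eq:B}, Ji, Yan, and Wu \cite{JYW} proved global existence for small
data in Sobolev spaces, together with $L^2$ decay. Fujii and Li \cite{FL}
established $L^p$ rates, $2\le p\le\infty$, that combine horizontal diffusion,
the faster decay of $v_3$, and the dispersion of internal waves. Theirs is the
only proof of these rates known to us. It develops a theory of anisotropic Besov
spaces, divides the Duhamel integral into twenty types of terms, and closes a
bootstrap for eight families of time-weighted norms. Recently Yu, Zhong, and Zhu
\cite{YZZ} proved stability and decay, without a dispersive gain, when the
temperature diffuses in only one horizontal direction.

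Let us describe our argument. Put $u=(v,\theta)$ and $N=(v\cdot\nabla)u$. At
each frequency the stratification acts by a unitary matrix, and
$|\wh v_3|\le|\xih||\xi|^{-1}|\wh u|$. These two facts suffice for all the
nonlinear estimates, so $N$ can be treated as a whole.
\begin{enumerate}
\item A bootstrap on one $L^1$-type norm of $N$ shows that this norm is
integrable in time and that
\[
 |\wh u(t,\xi)|\le C\jb{\xi_3}^{-4}(1+t|\xih|^2)^{-1}.
\]
\item We insert this bound into the convolution formula for $\wh N$, and then
repeat the step once. This shows that the Duhamel integral over $[t/2,t]$ decays
faster than the $2$D heat kernel, for all $p$ at once.
\item The integral over $[0,t/2]$ decays like a linear solution. Dispersion is
needed only here, after the bootstrap has been closed.
\end{enumerate}

Several ingredients come from earlier work. Pointwise Fourier majorants for the
Navier--Stokes equations appear in Le Jan and Sznitman \cite{LS} and Cannone and
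Karch \cite{CK}. The inequality for $\wh v_3$ is the Fourier form of the
mechanism in \cite{XZ,F}, and it is used explicitly in \cite{YZZ} to make the
vertical transport integrable in time. From \cite{FL} we take the idea of
recovering a lost vertical derivative from the $H^8$ bound; the resulting
exponent $13/12$ occurs there too. Our dispersive estimate also follows
\cite{FL} in rescaling horizontal and vertical dyadic blocks separately, but a
single compact family of phases replaces their three regimes and their
perturbation lemma. No result of \cite{FL} is used.

Section \ref{sec:main} contains the linear and nonlinear statements, and Section
\ref{sec:pre} contains three elementary lemmas. The linear theorem is proved in
Section \ref{sec:lin} and the nonlinear theorem in Section \ref{sec:non}.

\section{Main results}\label{sec:main}
We write $a_{\rm h}=(a_1,a_2)$ for $a\in\R^3$, and $\jb a=(1+|a|^2)^{1/2}$. The
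letter $C$ denotes constants independent of the data, of time, of frequency, and
of $p$. We write $A\sim B$ if $C^{-1}A\le B\le CA$. Function spaces are over
$\R^3$ unless indicated otherwise. Set
\[
 \n{f}_{Z^m}=\sum_{j=0}^m\n{\partial_3^jf}_{L^1},\qquad
 \n{f}_{X^{s,m}}=\n{f}_{H^s}+\n{f}_{Z^m}.
\]
Let $\Ph=I+\nablah(-\Deltah)^{-1}\nablah\cdot{}$ be the horizontal Helmholtz
projection. Throughout, $2\le p\le\infty$, the multi-index
$\alpha=(\alphah,\alpha_3)$ satisfies $|\alpha|\le1$, and
\[
 \gamma=1-\frac1p+\frac{|\alphah|}2,\qquad
 d(p)=\frac34\Bigl(1-\frac2p\Bigr).
\]
Thus $\gamma$ is the decay exponent of the $2$D heat kernel, and $d(p)$ will be
the gain from dispersion.

\subsection{Linear stability}
Let $(v^\lin,\theta^\lin)$ solve \eqref{eq:B} with the two transport terms
deleted.

\begin{thm}\label{thm:lin}
Let $u_0=(v_0,\theta_0)\in X^{3,4}$ and $\nabla\cdot v_0=0$. Then, for $t\ge1$,
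\begin{align*}
 \n{\nabla^\alpha\Ph\vh^\lin(t)}_{L^p}
  &\le Ct^{-\gamma}\n{u_0}_{Z^{2+\alpha_3}},\\
 \n{\nabla^\alpha(\vh^\lin-\Ph\vh^\lin,\theta^\lin)(t)}_{L^p}
  &\le Ct^{-\gamma-d(p)}\n{u_0}_{Z^{3+\alpha_3}},\\
 \n{\nabla^\alpha v_3^\lin(t)}_{L^p}
  &\le Ct^{-\gamma-\frac14-d(p)}\n{u_0}_{Z^{3+\alpha_3}}.
\end{align*}
For $0\le t\le1$, the left-hand sides are at most $C\n{u_0}_{H^{2+|\alpha|}}$.
\end{thm}

\begin{rem}
These are the rates of \cite[Theorem 2.1]{FL}, without the loss of
$\varepsilon(1-2/p)$ in the exponent for $v_3^\lin$. When $\alpha_3=1$ we use
$H^3$ for short times, where \cite{FL} has $H^2$. The index $2$ is too small near
$t=0$: for $v_0=0$ and $\theta_0=\phi(n^7\xh,n^6x_3)$ with
$0\ne\phi\in C_c^\infty$, one has $\n{\partial_3\theta_0}_{L^\infty}\sim n^6$ but
$\n{\theta_0}_{X^{2,4}}\sim n^4$. This has no bearing on the nonlinear theorem.
\end{rem}

\subsection{Nonlinear stability}
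As in \cite{FL}, the solutions under consideration are those of Ji, Yan, and Wu.

\begin{lemm}[{\cite[Proposition 1.2]{JYW}}]\label{lem:GWP}
If $u_0=(v_0,\theta_0)$ is sufficiently small in $H^8$ and $\nabla\cdot v_0=0$,
then \eqref{eq:B} has a unique global solution
$u=(v,\theta)\in C([0,\infty);H^8)$, and
\begin{equation}\label{eq:H8}
 \sup_{t\ge0}\n{u(t)}_{H^8}\le C\n{u_0}_{H^8}.
\end{equation}
\end{lemm}

The bound \eqref{eq:H8} is a plain energy estimate, which we recall. The
pressure and the coupling terms cancel in the $H^8$ energy identity. Since
$\partial_3v_3=-\nablah\cdot\vh$, each commutator term is a product of a
derivative of $\nablah u$ of order at most $7$ and two derivatives of $u$ of
order at most $8$. Place the first factor in $L^\infty_{x_3}L^2_{\xh}$ and the
others in $L^2_{x_3}L^4_{\xh}$. The Sobolev and Ladyzhenskaya inequalities bound
the integral by $C\n{u}_{H^8}\n{\nablah u}_{H^8}^2$, which the dissipation
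absorbs.

\begin{thm}\label{thm:main}
There is an absolute constant $\delta_0>0$ with the following property. Suppose
that $\nabla\cdot v_0=0$ and $\delta:=\n{(v_0,\theta_0)}_{X^{8,4}}\le\delta_0$.
Then, for every $0<\beta<1/2$, the solution given by Lemma \ref{lem:GWP}
satisfies
\begin{align*}
 \n{\nabla^\alpha\Ph\vh(t)}_{L^p}
  &\le C_\beta\,\delta\,(1+t)^{-\gamma},\\
 \n{\nabla^\alpha(\vh-\Ph\vh,\theta)(t)}_{L^p}
  &\le C_\beta\,\delta\,(1+t)^{-\gamma-\min\{d(p),\beta\}},\\
 \n{\nabla^\alpha v_3(t)}_{L^p}
  &\le C_\beta\,\delta\,(1+t)^{-\gamma-\frac14-\min\{d(p),\beta\}}
\end{align*}
for all $t\ge0$, $2\le p\le\infty$, and $|\alpha|\le1$. The constant $C_\beta$
depends only on $\beta$.
\end{thm}

\begin{rem}
\begin{enumerate}
\item The main theorem of Fujii and Li \cite[Theorem 2.4]{FL} has the same
hypotheses. In place of $\min\{d(p),\beta\}$ it has $A_0(p)$ in the second
estimate and $A_\varepsilon(p)$, $0<\varepsilon<1/4$, in the third, where
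\[
 A_\varepsilon(p)=\min\Bigl\{\Bigl(\frac34-\varepsilon\Bigr)
 \Bigl(1-\frac2p\Bigr),\frac14\Bigr\}.
\]
Since $\min\{d(p),1/4\}=A_0(p)\ge A_\varepsilon(p)$, the case $\beta=1/4$ of
Theorem \ref{thm:main} contains their theorem in full.
\item For $p<6$ we have $d(p)<1/2$. Choosing $\beta\ge d(p)$ gives exactly the
rates of Theorem \ref{thm:lin}.
\end{enumerate}
\end{rem}

\section{Fourier majorants and oscillatory integrals}\label{sec:pre}
From now on we write
\[
 \rho=|\xih|,\qquad \omega=\omega(\xi)=\frac{|\xih|}{|\xi|},\qquad
 \Lambda_t=\Lambda_t(\xi)=(1+t|\xih|^2)^{1/2},
\]
and we discard the null set where $\xih=0$. We shall often use
\begin{equation}\label{eq:basic}
 |\wh f(\xi)|\le C\jb{\xi_3}^{-m}\n{f}_{Z^m},\qquad
 \rho\le t^{-\frac12}\Lambda_t,\qquad
 \int_\R\omega^2\,d\xi_3=\pi\rho.
\end{equation}
The first lemma turns a pointwise bound into decay. In it, a factor $\omega$ is
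worth $t^{-1/4}$.

\begin{lemm}\label{lem:maj}
Let $t>0$ and $\ell\in\{0,1\}$. If
$|\wh g|\le\omega^\ell\jb{\xi_3}^{-2}\Lambda_t^{-13/5}$, then
$\n{g}_{L^p}\le Ct^{-(1-\frac1p)-\frac\ell4}$.
\end{lemm}
\begin{proof}
For $q=1,2$, H\"older's inequality and \eqref{eq:basic} give
$\|\omega^\ell\jb{\xi_3}^{-2}\|_{L^q(\R)}\le C\rho^{\ell/2}$. By scaling,
\[
 \n{\wh g}_{L^q}\le C\bigl\|\rho^{\ell/2}\Lambda_t^{-13/5}\bigr\|_{L^q(\R^2)}
 \le Ct^{-\frac1q-\frac\ell4},
\]
the integral being finite because $13/5-1/2>2$. This proves the cases $p=\infty$
and $p=2$. The others follow by interpolation.
\end{proof}

The second lemma handles the horizontal convolution.

\begin{lemm}\label{lem:conv}
Let $a\ge2$, $t>0$, and write $\zeta=\xi-\eta$. Then
\[
 \int_{\R^2}
 \frac{\Lambda_t(\eta)+\Lambda_t(\zeta)}{\Lambda_t(\eta)^a\Lambda_t(\zeta)^a}
 \,d\etah\le C_a\,t^{-1}\Lambda_t(\xi)^{\frac65-a}.
\]
\end{lemm}
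\begin{proof}
Let $\Lambda_+$ be the larger and $\Lambda_-$ the smaller of $\Lambda_t(\eta)$
and $\Lambda_t(\zeta)$. Since $\Lambda_t(\xi)\le2\Lambda_+$, the integrand is at
most
\[
 2\Lambda_+^{\frac65-a}\Lambda_-^{-a-\frac15}
 \le C_a\Lambda_t(\xi)^{\frac65-a}
 \Bigl(\Lambda_t(\eta)^{-\frac{11}5}+\Lambda_t(\zeta)^{-\frac{11}5}\Bigr).
\]
The last factor has integral $Ct^{-1}$.
\end{proof}

The third lemma is the standard stationary phase bound with a parameter. We
include the usual proof by squaring; see \cite[Chapter 8]{SS}.

\begin{lemm}\label{lem:osc}
Let $Q$ be a compact subset of an open set $\Omega\subset\R^3$. Let
$\Phi_\mu(\eta)$ be real and smooth in $(\mu,\eta)\in[0,1]\times\Omega$, with
$\det\nabla^2\Phi_\mu(\eta)\ne0$ everywhere. Then
\[
 \Bigl|\int e^{i(y\cdot\eta+\lambda\Phi_\mu(\eta))}a(\eta)\,d\eta\Bigr|
 \le C\jb\lambda^{-\frac32}\n{a}_{C^4}
\]
for all smooth $a$ supported in $Q$, uniformly in $y\in\R^3$, $\lambda\in\R$, and
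$\mu\in[0,1]$.
\end{lemm}
\begin{proof}
By compactness and Taylor's formula, $Q$ is covered by finitely many balls
$B\Subset\Omega$, independent of $\mu$, such that
$|\nabla\Phi_\mu(\eta+z)-\nabla\Phi_\mu(\eta)|\ge c|z|$ for $\eta,\eta+z\in B$,
with a fixed $c>0$. Using a partition of unity, we may assume that $a$ is
supported in one such ball. The squared modulus of the integral is at most
\[
 \int_{|z|\le C}\Bigl|\int e^{i\lambda|z|\Psi_z(\eta)}
 a(\eta+z)\overline{a(\eta)}\,d\eta\Bigr|\,dz,\qquad
 \Psi_z(\eta)=\frac{\Phi_\mu(\eta+z)-\Phi_\mu(\eta)}{|z|}.
\]
On the support of the integrand, $|\nabla\Psi_z|\ge c$ and the derivatives of
$\Psi_z$ are bounded uniformly in $z$ and $\mu$. Four integrations by parts bound
the inner integral by $C\jb{\lambda z}^{-4}\n{a}_{C^4}^2$. Integration in $z$
gives $C\jb\lambda^{-3}\n{a}_{C^4}^2$.
\end{proof}

\section{Linear stability: Proof of Theorem \ref{thm:lin}}\label{sec:lin}
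\subsection{The solution formula}
We diagonalize the linear part in the Craya--Herring frame \cite{H}; compare
\cite{LT}. With $\xih^\perp=(-\xi_2,\xi_1)$, the vectors
\[
 b_0=\Bigl(\frac{\xih^\perp}\rho,\,0\Bigr),\qquad
 b_1=\Bigl(-\frac{\xi_3}{|\xi|}\frac{\xih}\rho,\,\omega\Bigr)
\]
form an orthonormal basis of the plane orthogonal to $\xi$. If
$\nabla\cdot v=0$, then $\wh v$ lies in the span of $b_0$ and $b_1$, and so
\begin{equation}\label{eq:v3}
 \wh v_3=\omega\,b_1\cdot\wh v,\qquad |\wh v_3|\le\omega|\wh v|.
\end{equation}
The pressure has no component along $b_0$ or $b_1$. The linearized system
therefore reads
\[
 (\partial_t+\rho^2)\,b_0\cdot\wh v=0,\qquad
 (\partial_t+\rho^2)\,b_1\cdot\wh v=\omega\wh\theta,\qquad
 (\partial_t+\rho^2)\,\wh\theta=-\omega\,b_1\cdot\wh v.
\]
Define orthonormal column vectors in $\mathbb C^4$ by $q_0=(b_0,0)$ and
$q_\pm=(b_1,\pm i)/\sqrt2$. The system says that
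$(\partial_t+\rho^2-\sigma i\omega)\,q_\sigma^*\wh u=0$ for
$\sigma\in\{0,\pm\}$. Hence the linear solution is $S(t)u_0$, where
\begin{equation}\label{eq:S}
 S(t)=S_0(t)+S_+(t)+S_-(t),\qquad
 \wh{S_\sigma(t)f}=e^{-t\rho^2+\sigma it\omega}q_\sigma q_\sigma^*\wh f.
\end{equation}
This formula defines $S(t)f$ for every $\mathbb C^4$-valued $f\in L^2$. The
velocity part of $S(t)f$ is always divergence free, and
\begin{equation}\label{eq:contr}
 |\wh{S(t)f}|\le e^{-t\rho^2}|\wh f|.
\end{equation}

We denote the three quantities to be estimated by
\[
 T_0u=\Ph\vh,\qquad T_1u=(\vh-\Ph\vh,\theta),\qquad T_2u=v_3.
\]
By \eqref{eq:v3}, every $u=(v,\theta)$ with $\nabla\cdot v=0$ satisfies
\begin{equation}\label{eq:T}
 |\wh{T_0u}|\le|\wh u|,\qquad |\wh{T_1u}|\le|\wh u|,\qquad
 |\wh{T_2u}|\le\omega|\wh u|.
\end{equation}
The horizontal part of $q_0$ is orthogonal to $\xih$, and that of $q_\pm$ is
parallel to $\xih$. Consequently $T_1S(t)f$ consists of the components $1,2,4$ of
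$(S_+(t)+S_-(t))f$, and $T_2S(t)f$ is its third component.

\subsection{The dispersive estimate}
\begin{lemm}\label{lem:disp}
Let $m(\xi)$ be a fixed polynomial in $\xih/\rho$, $\xi_3/|\xi|$, and $\omega$.
For $\ell\in\{0,1\}$, set
\[
 \mathcal K_t(x)=\int_{\R^3}e^{ix\cdot\xi\pm it\omega}\,
 \frac{\omega^\ell m(\xi)\,\xih^{\alphah}e^{-t\rho^2}}{(1+i\xi_3)^3}\,d\xi.
\]
Then $\n{\mathcal K_t}_{L^\infty}\le Ct^{-\frac74-\frac\ell4-\frac{|\alphah|}2}$
for $t\ge1$.
\end{lemm}
\begin{proof}
Choose $\chi\in C_c^\infty((1/2,2))$ with $\sum_{J\in2^{\mathbb Z}}\chi(r/J)=1$
for $r>0$. For $J,K\in2^{\mathbb Z}$, let $\mathcal K_t^{J,K}$ be the integral
with the additional factor $\chi(\rho/J)\chi(|\xi_3|/K)$. Substitute
$\xi=(J\etah,K\eta_3)$, so that $\eta$ lies in the fixed compact set
$Q=\{1/2\le|\etah|,|\eta_3|\le2\}$, and put $\mu=J^2/(J^2+K^2)$. Then
\[
 \frac{\xih}\rho=\frac{\etah}{|\etah|},\qquad
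 \omega=\frac{\sqrt\mu\,|\etah|}{D},\qquad
 \frac{\xi_3}{|\xi|}=\frac{\sqrt{1-\mu}\,\eta_3}{D},\qquad
 D^2=\mu|\etah|^2+(1-\mu)\eta_3^2.
\]
Since $D\ge1/2$ on $Q$, the $C^4$ norm of the amplitude as a function of $\eta$
is at most $C\mu^{\ell/2}J^{|\alphah|}e^{-tJ^2/8}(1+K)^{-3}$.

In terms of $r=|\etah|/|\eta_3|$ we have
$\omega=\sqrt\mu\,r(\mu r^2+1-\mu)^{-1/2}$. Differentiating in $r$, we find
\[
 \omega=\sqrt\mu+\sqrt\mu\,(1-\mu)\,h_\mu(r),\qquad
 h_\mu(r)=\int_1^r(\mu y^2+1-\mu)^{-\frac32}\,dy.
\]
The phase $\Phi_\mu(\eta)=h_\mu(|\etah|/|\eta_3|)$ is smooth in $(\mu,\eta)$ for
$\etah\ne0$, $\eta_3\ne0$, and $\mu$ in the \emph{closed} interval $[0,1]$. By
symmetry it suffices to compute its Hessian at $\eta=(rz,0,z)$ with $z>0$. There,
writing $h=h_\mu$,
\[
 \nabla^2\Phi_\mu=\frac1{z^2}
 \begin{pmatrix}
  h''&0&-h'-rh''\\ 0&h'/r&0\\ -h'-rh''&0&2rh'+r^2h''
 \end{pmatrix},\qquad
 \det\nabla^2\Phi_\mu=-\frac{(h')^3}{rz^6}\ne0.
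\]
Lemma \ref{lem:osc} with $\lambda=\pm t\sqrt\mu\,(1-\mu)$ now gives
\[
 |\mathcal K_t^{J,K}(x)|\le
 C\mu^{\frac\ell2}J^{2+|\alphah|}e^{-tJ^2/8}\frac K{(1+K)^3}\jb\lambda^{-\frac32}.
\]

To sum these bounds, we use $\sum_JJ^be^{-tJ^2/8}\le C_bt^{-b/2}$ for $b>0$. If
$J\le K$, then $\sqrt\mu\le J/K$ and $|\lambda|\sim tJ/K$. These terms contribute
at most
\[
 Ct^{-\frac32}\sum_JJ^{\frac12+\ell+|\alphah|}e^{-tJ^2/8}
 \sum_K\frac{K^{\frac52-\ell}}{(1+K)^3}
 \le Ct^{-\frac74-\frac\ell2-\frac{|\alphah|}2}.
\]
If $K<J$, then $|\lambda|\sim tK^2/J^2$. Splitting the sum at $K=Jt^{-1/2}$ shows
that $\sum_KK\jb{tK^2/J^2}^{-3/2}\le CJt^{-1/2}$. These terms contribute at most
\[
 Ct^{-\frac12}\sum_JJ^{3+|\alphah|}e^{-tJ^2/8}\le Ct^{-2-\frac{|\alphah|}2}.
\]
For $t\ge1$, both contributions obey the asserted bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lin}}
We prove that, for $t\ge1$ and every $f\in L^2\cap Z^4$, with no condition on the
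divergence,
\begin{equation}\label{eq:lin}
 \begin{aligned}
 \n{\nabla^\alpha T_0S(t)f}_{L^p}&\le Ct^{-\gamma}\n{f}_{Z^{2+\alpha_3}},\\
 \n{\nabla^\alpha T_{1+\ell}S(t)f}_{L^p}
 &\le Ct^{-\gamma-\frac\ell4-d(p)}\n{f}_{Z^{3+\alpha_3}}\qquad(\ell=0,1).
 \end{aligned}
\end{equation}
By \eqref{eq:basic} and \eqref{eq:contr},
\[
 |\xi^\alpha\wh{S(t)f}|\le
 Ct^{-\frac{|\alphah|}2}\jb{\xi_3}^{-2}\Lambda_t^{-\frac{13}5}\n{f}_{Z^{2+\alpha_3}}.
\]
Together with \eqref{eq:T} and Lemma \ref{lem:maj}, this proves the first line of
\eqref{eq:lin}, and also the second line for $p=2$.

Every entry of $q_\pm q_\pm^*$ is a polynomial of the type allowed in Lemma
\ref{lem:disp}, and the entries of the third row contain a factor $\omega$. Each
component of $\nabla^\alpha T_{1+\ell}S(t)f$ is therefore a finite sum of
convolutions
\[
 \mathcal K_t*(1+\partial_3)^3\partial_3^{\alpha_3}f_n,\qquad 1\le n\le4,
\]
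with kernels as in that lemma. Young's inequality gives the second line for
$p=\infty$, and interpolation gives it for all $p$.

Taking $f=u_0$ proves the theorem for $t\ge1$. For $t\le1$ we use
\eqref{eq:contr}, \eqref{eq:T}, and the embedding
$H^2\subset L^2\cap L^\infty$. \qed

\section{Nonlinear stability: Proof of Theorem \ref{thm:main}}\label{sec:non}
Let $0<\delta\le1$ be small enough for Lemma \ref{lem:GWP} to apply; the case
$\delta=0$ is trivial. Put $N=(v\cdot\nabla)u$. Since
$\n{(v\cdot\nabla)w}_{Z^4}\le C\n{v}_{H^4}\n{w}_{H^5}$ for any $v$ and $w$, the
map $t\mapsto N(t)$ is continuous into $Z^4$, and
\begin{equation}\label{eq:Ntriv}
 \n{N(t)}_{Z^4}\le C\delta^2\qquad(t\ge0).
\end{equation}

\subsection{Splitting of the Duhamel integral}
Projecting \eqref{eq:B} on the vectors $q_\sigma$ gives $u=F+R$, where
\[
 F(t)=S(t)u_0-\int_0^{t/2}S(t-s)N(s)\,ds,\qquad
 R(t)=-\int_{t/2}^tS(t-s)N(s)\,ds.
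\]
Both terms have divergence-free velocity parts. We have
\[
 \int_{t/2}^te^{-(t-s)\rho^2}\,ds\le\min\{t,\rho^{-2}\}\le2t\Lambda_t^{-2}.
\]
Hence \eqref{eq:basic} and \eqref{eq:contr} imply
\begin{align}
 |\wh F(t,\xi)|&\le C\jb{\xi_3}^{-4}e^{-t\rho^2/2}
 \Bigl(\delta+\int_0^{t/2}\n{N(s)}_{Z^4}\,ds\Bigr),\label{eq:F}\\
 |\wh R(t,\xi)|&\le2t\Lambda_t^{-2}\sup_{t/2\le s\le t}|\wh N(s,\xi)|.
 \label{eq:R}
\end{align}

\subsection{Pointwise estimates in frequency}
The next lemma contains the only bootstrap in the proof.

\begin{lemm}\label{lem:boot}
If $\delta\le\delta_0$ for a sufficiently small absolute constant $\delta_0$,
then, for all $t\ge0$,
\[
 \n{N(t)}_{Z^4}\le C\delta^2(1+t)^{-\frac{13}{12}},\qquad
 |\wh u(t,\xi)|\le C\delta\jb{\xi_3}^{-4}\Lambda_t^{-2}.
\]
\end{lemm}
\begin{proof}
Define the continuous function
\[
 M(T)=\max_{0\le t\le T}(1+t)^{\frac{13}{12}}\n{N(t)}_{Z^4}.
\]
Fix $T\ge0$ and put $B=\delta+M(T)$. Since $13/12>1$, the bounds
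\eqref{eq:basic}, \eqref{eq:F}, and \eqref{eq:R} give
\begin{equation}\label{eq:major}
 |\wh u(t,\xi)|\le CB\jb{\xi_3}^{-4}\Lambda_t^{-2}\qquad(0\le t\le T).
\end{equation}
Write $\n{f}_{H^{0,m}}=\|\jb{\xi_3}^m\wh f\|_{L^2}$. Apply the Leibniz rule and
the Cauchy--Schwarz inequality to $N=\vh\cdot\nablah u+v_3\partial_3u$, and then
use $\partial_3v_3=-\nablah\cdot\vh$. This yields
\begin{equation}\label{eq:prod}
 \begin{aligned}
 \n{N}_{Z^4}
 &\le C\n{\vh}_{H^{0,4}}\n{\nablah u}_{H^{0,4}}
     +C\n{v_3}_{H^{0,4}}\n{u}_{H^{0,5}}\\
 &\le C\bigl(\n{v_3}_{L^2}+\n{\nablah u}_{H^{0,4}}\bigr)\n{u}_{H^{0,5}}.
 \end{aligned}
\end{equation}

Let $1\le t\le T$. By \eqref{eq:v3}, \eqref{eq:major}, and \eqref{eq:basic},
\[
 \n{v_3(t)}_{L^2}^2\le CB^2\int_{\R^2}\rho\,\Lambda_t^{-4}\,d\xih
 \le CB^2t^{-\frac32}.
\]
For the other two norms, let $L\ge1$. We use \eqref{eq:major} on $|\xi|\le L$ and
the $H^8$ bound \eqref{eq:H8} on $|\xi|>L$, and obtain
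\begin{align*}
 \n{u(t)}_{H^{0,5}}^2
 &\le CB^2\int_{|\xi|\le L}\jb{\xi_3}^2\Lambda_t^{-4}\,d\xi+C\delta^2L^{-6}
 \le CB^2\bigl(L^3t^{-1}+L^{-6}\bigr),\\
 \n{\nablah u(t)}_{H^{0,4}}^2
 &\le CB^2\int_{|\xi|\le L}\rho^2\Lambda_t^{-4}\,d\xi+C\delta^2L^{-6}
 \le CB^2\bigl(Lt^{-2}\log(1+tL^2)+L^{-6}\bigr).
\end{align*}
Taking $L=t^{1/9}$ in the first line and $L=t^{1/4}$ in the second gives
\[
 \n{u(t)}_{H^{0,5}}\le CBt^{-\frac13},\qquad
 \n{\nablah u(t)}_{H^{0,4}}\le CBt^{-\frac34}.
\]
By \eqref{eq:prod}, $\n{N(t)}_{Z^4}\le CB^2t^{-13/12}$ for $1\le t\le T$.

Using \eqref{eq:Ntriv} for $t\le1$, we conclude that, for an absolute constant
$C_1$,
\[
 M(0)\le C_1\delta^2,\qquad M(T)\le C_1\bigl(\delta+M(T)\bigr)^2\quad(T\ge0).
\]
If $4C_1\delta<1$, then $M(0)<\delta$ and $M$ cannot take the value $\delta$.
Thus $M(T)<\delta$ for every $T$, and hence $M(T)\le4C_1\delta^2$. Together with
\eqref{eq:major}, this proves the lemma.
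\end{proof}

From now on $\delta\le\delta_0$, the number $0<\beta<1/2$ is fixed, and constants
may depend on $\beta$. The following lemma gives up one power of $\jb{\xi_3}$ in
exchange for better decay in $\xih$ and in time.

\begin{lemm}\label{lem:gain}
Let $m\in\{3,4\}$, $2\le a\le3$, and $t_0\ge1$. Suppose that
\[
 |\wh u(t,\xi)|\le C\delta\jb{\xi_3}^{-m}\Lambda_t^{-a}\qquad(t\ge t_0).
\]
Then
\[
 |\wh R(t,\xi)|\le C\delta^2t^{-\beta}\jb{\xi_3}^{1-m}\Lambda_t^{-a-\frac45}
 \qquad(t\ge2t_0).
\]
\end{lemm}
\begin{proof}
Let $s\ge t_0$ and write $\zeta=\xi-\eta$. By \eqref{eq:v3},
\[
 |\wh N(s,\xi)|\le C\int_{\R^3}\bigl(|\zetah|+\omega(\eta)|\zeta_3|\bigr)
 |\wh u(s,\eta)|\,|\wh u(s,\zeta)|\,d\eta.
\]
Since $s\ge1$ and $2\beta<1$, we have $|\zetah|\le s^{-\beta}\Lambda_s(\zeta)$ and
\[
 \omega(\eta)\le\omega(\eta)^{2\beta}\le|\etah|^{2\beta}|\eta_3|^{-2\beta}
 \le s^{-\beta}\Lambda_s(\eta)|\eta_3|^{-2\beta}.
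\]
The integral is therefore bounded by a product of a horizontal and a vertical
integral:
\[
 |\wh N(s,\xi)|\le C\delta^2s^{-\beta}
 \int_{\R^2}
 \frac{\Lambda_s(\eta)+\Lambda_s(\zeta)}{\Lambda_s(\eta)^a\Lambda_s(\zeta)^a}\,d\etah
 \int_\R\frac{1+|\eta_3|^{-2\beta}\jb{\zeta_3}}{\jb{\eta_3}^m\jb{\zeta_3}^m}\,d\eta_3.
\]
Because $\jb{\xi_3}\le2\jb{\eta_3}\jb{\zeta_3}$ and $0<2\beta<1$, the vertical
integral is at most
\[
 C\jb{\xi_3}^{1-m}\int_\R
 \Bigl(\frac1{\jb{\eta_3}\jb{\zeta_3}}+\frac1{|\eta_3|^{2\beta}\jb{\eta_3}}\Bigr)
 d\eta_3\le C\jb{\xi_3}^{1-m}.
\]
Applying Lemma \ref{lem:conv} to the horizontal integral, we obtain
\[
 |\wh N(s,\xi)|\le C\delta^2s^{-1-\beta}\jb{\xi_3}^{1-m}\Lambda_s^{\frac65-a}.
\]
The conclusion follows from \eqref{eq:R}, since $\Lambda_s\sim\Lambda_t$ for
$t/2\le s\le t$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
For $t\le4$, the estimates follow from \eqref{eq:H8}, \eqref{eq:T}, and
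$H^2\subset L^2\cap L^\infty$. For larger times we treat $F$ and $R$ separately.

\smallskip\noindent
\emph{Step 1. Estimate of $F$.} Lemma \ref{lem:boot} gives
$\int_0^\infty\n{N(s)}_{Z^4}\,ds\le C\delta^2$. For $t\ge4$ we have
$t-s\ge t/2\ge1$ in the integral defining $F$. Hence \eqref{eq:lin} yields, for
$\ell=0,1$,
\begin{equation}\label{eq:Ffinal}
 \n{\nabla^\alpha T_0F(t)}_{L^p}\le C\delta t^{-\gamma},\qquad
 \n{\nabla^\alpha T_{1+\ell}F(t)}_{L^p}\le C\delta t^{-\gamma-\frac\ell4-d(p)}.
\end{equation}

\smallskip\noindent
\emph{Step 2. Estimate of $R$.} By Lemma \ref{lem:boot}, we may apply Lemma
\ref{lem:gain} with $(m,a,t_0)=(4,2,1)$. This gives
\begin{equation}\label{eq:R1}
 |\wh R(t,\xi)|\le C\delta^2t^{-\beta}\jb{\xi_3}^{-3}\Lambda_t^{-\frac{14}5}
 \qquad(t\ge2).
\end{equation}
Adding \eqref{eq:F}, we see that $u$ satisfies the hypothesis of Lemma
\ref{lem:gain} with $(m,a,t_0)=(3,14/5,2)$. Therefore
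\begin{equation}\label{eq:R2}
 |\wh R(t,\xi)|\le C\delta^2t^{-\beta}\jb{\xi_3}^{-2}\Lambda_t^{-\frac{18}5}
 \qquad(t\ge4).
\end{equation}
Use \eqref{eq:R1} if $\alphah=0$, and use \eqref{eq:R2} with
$\rho\le t^{-1/2}\Lambda_t$ if $|\alphah|=1$. In both cases,
\[
 |\xi^\alpha\wh R(t,\xi)|\le
 C\delta^2t^{-\beta-\frac{|\alphah|}2}\jb{\xi_3}^{-2}\Lambda_t^{-\frac{13}5}
 \qquad(t\ge4).
\]
By \eqref{eq:T} and Lemma \ref{lem:maj}, for $\ell=0,1$,
\begin{equation}\label{eq:Rfinal}
 \n{\nabla^\alpha T_0R(t)}_{L^p}\le C\delta^2t^{-\gamma-\beta},\qquad
 \n{\nabla^\alpha T_{1+\ell}R(t)}_{L^p}\le C\delta^2t^{-\gamma-\frac\ell4-\beta}.
\end{equation}
Since $u=F+R$, adding \eqref{eq:Ffinal} and \eqref{eq:Rfinal} proves the
theorem. \qed

\end{document}
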